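\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Hess}{Hess}
\title{A group-theoretic characterization of rank one manifolds with bounded asymptote}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

We prove that a closed rank one manifold without conjugate points has acylindrically hyperbolic fundamental group if it has bounded asymptote, or if it has continuous Green bundles and a quasi-convex universal cover. As an application, we show that the fundamental group of a closed manifold with bounded asymptote determines whether it has rank one.

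\section{Introduction}

The rank of a nonpositively curved manifold was defined by Ballmann-Brin-Eberlein \cite{BBE}. A geodesic has \textit{rank one} if it carries no non-zero parallel normal Jacobi field, and a manifold has rank one if some geodesic does. Negatively curved manifolds have rank one, whereas products and locally symmetric spaces of higher rank do not.

This infinitesimal condition on a single geodesic has strong global consequences. Building on Ballmann \cite{Ballmann}, Bestvina-Fujiwara \cite{BF} proved that a rank one closed geodesic in nonpositive curvature lifts to a contracting geodesic. It follows that the fundamental group of a closed nonpositively curved rank one manifold of dimension at least $2$ is acylindrically hyperbolic in the sense of Osin \cite{Osin} (see \cite{BBF,Sisto1}). Moreover, Ballmann-Eberlein \cite{BE} showed that the rank can be read from the fundamental group.

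Much less is known if one only assumes that there are no conjugate points. The work of Croke-Schroeder \cite{CS} and Ivanov-Kapovitch \cite{IK} extends to this setting a number of theorems on abelian and solvable subgroups. The rank still makes sense (see Knieper \cite{Knieper}), and one is led to ask whether rank one still forces acylindrical hyperbolicity. The classical proof rests on convexity of the distance function and on flat half-planes, and neither is available. A substitute exists for manifolds without focal points (see Watkins \cite{Watkins}). Beyond that class, recent work on geodesic flows, such as \cite{CKW,MR,Wu}, takes large-scale hyperbolicity of the universal cover as a separate hypothesis.

We answer the question for two standard classes of manifolds without conjugate points, studied by Eschenburg \cite{Eschenburg}, Knieper \cite{Knieper} and Ruggiero \cite{Ruggiero}. All manifolds below are smooth, connected and of dimension at least $2$. Stable Jacobi fields and Green bundles are recalled in Section \ref{sec.m}.

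\begin{definition}\label{def}
Let $M$ be a closed Riemannian manifold without conjugate points, with universal cover $X$. A geodesic has \textit{rank one} if no non-zero normal Jacobi field along it is both stable and unstable, and $M$ has \textit{rank one} if some geodesic does. We consider the following conditions.
\begin{enumerate}[leftmargin=3.2em]
\item[(BA)] $M$ has \textit{bounded asymptote}: there is $C\geqslant1$ such that $|J(t)|\leqslant C|J(0)|$ for every stable Jacobi field $J$ and every $t\geqslant0$.
\item[(QC)] $M$ has continuous Green bundles and $X$ is \textit{quasi-convex}: there is $C\geqslant1$ such that any two geodesic segments $[x,y],[x',y']$ of $X$ are at Hausdorff distance at most $C\max\{d(x,x'),d(y,y')\}+C$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
Let $M$ be a closed rank one manifold without conjugate points satisfying (BA) or (QC). Then $\pi_1(M)$ is acylindrically hyperbolic. More precisely, $M$ has a rank one closed geodesic, and every lift of such a geodesic is contracting.
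\end{theorem}

Manifolds without focal points and manifolds with Anosov geodesic flow satisfy (BA). Since $\pi_1(M)$ is torsion-free, the results of Dahmani-Guirardel-Osin \cite{DGO} yield the following.

\begin{corollary}
For $M$ as in Theorem \ref{main}, the group $\pi_1(M)$ is SQ-universal, has a non-abelian free normal subgroup, and has a simple reduced $C^*$-algebra.
\end{corollary}

Condition (BA) also implies that the Green bundles are continuous. Continuity alone suffices for a weaker conclusion.

\begin{theorem}\label{morse}
Let $M$ be a closed rank one manifold without conjugate points and with continuous Green bundles. Then $M$ has a rank one closed geodesic, and every lift of such a geodesic is Morse.
\end{theorem}

In particular, no such metric exists if $\pi_1(M)$ is a uniform lattice of higher rank or a product of two infinite groups. Under (BA) we also prove a converse, following the plan by which flats are found in \cite{BBE}.

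\begin{theorem}\label{char}
For a closed manifold $M$ without conjugate points satisfying (BA), the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $M$ has rank one.
\item $\pi_1(M)$ is acylindrically hyperbolic.
\item The universal cover of $M$ contains a bi-infinite Morse geodesic.
\end{enumerate}
Hence, among such manifolds, having rank one depends only on the quasi-isometry type of the fundamental group.
\end{theorem}

We do not settle the question for all manifolds without conjugate points. Green bundles can be discontinuous, by Ballmann-Brin-Burns \cite{BBB}, and we do not know whether their continuity alone is enough in Theorem \ref{main}.

Sections \ref{sec.m} and \ref{sec.c} collect background on manifolds without conjugate points and on contracting geodesics. In Section \ref{sec.a}, we attach to a rank one vector a pair of sets $A^-,A^+$ such that all geodesics from $A^-$ to $A^+$ meet one small disc. In Section \ref{sec.h}, we extend the parameter of a rank one axis to a function on $X$ whose gradient tends to zero away from the axis, and deduce Theorem \ref{morse}. This function replaces convexity. In Section \ref{sec.p}, we use it to show that the translates of $(A^-,A^+)$ along the axis are nested, which gives Theorem \ref{main}, and we then prove Theorem \ref{char}.

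\section{Manifolds without conjugate points}\label{sec.m}

The material of this section is essentially known; see Green \cite{Green}, Eberlein \cite{Eberlein}, Eschenburg \cite{Eschenburg} and Knieper \cite{Knieper}. We prove the uniform estimates in the form in which they will be used.

\subsection{Jacobi fields and rank}

From now on, $M$ is a closed manifold of dimension $n\geqslant2$ without conjugate points, $X$ is its universal cover and $G=\pi_1(M)$. The exponential maps of $X$ are diffeomorphisms. Thus every geodesic is minimizing, two points $x,y$ are joined by a unique geodesic $[x,y]$, and $d_z=d(\cdot,z)$ is smooth away from $z$.

Let $p\colon SX\to X$ be the unit tangent bundle, $f^t$ the geodesic flow, and $c_v$ the geodesic with initial vector $v$. For $x\neq z$, the unit vector at $x$ pointing to $z$ is $V(x,z)=-\nabla d_z(x)$.

For $v\in SX$, let $Y_v(t)\xi$ be the Jacobi field along $c_v$ with initial value $0$ and initial derivative $\xi\in v^\perp$. For $r>0$, let $B_r(v)$ be the Hessian of $d_{c_v(r)}$ at $p(v)$, viewed as a symmetric operator. It vanishes on $v$. The Jacobi field with initial data $(\xi,-B_r(v)\xi)$, where $\xi\in v^\perp$, vanishes at time $r$. On the normal spaces we have the standard identities
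\begin{equation}\label{eq.jacobi}
Y_v'(t)Y_v(t)^{-1}=B_t(-f^tv),\qquad B_r(v)-B_s(v)=\int_r^s(Y_v^*Y_v)^{-1}(t)\,dt .
\end{equation}
Also $B_r(v)+B_s(-v)\geqslant0$, because $d_{c_v(r)}+d_{c_v(-s)}$ has a minimum at $p(v)$. So $B_r(v)$ decreases to a limit $B(v)$ as $r\to\infty$. Moreover, $\kappa=\max_v\|B_1(v)\|$ bounds $\|B(v)\|$ and $\|B_r(v)\|$ for all $v$ and all $r\geqslant1$.

A normal Jacobi field $J$ along $c_v$ is \textit{stable} if $J'(0)=-B(v)J(0)$. It then satisfies $J'(t)=-B(f^tv)J(t)$ for every $t$, so $|J(t)|\leqslant e^{\kappa|t|}|J(0)|$. It is \textit{unstable} if $t\mapsto J(-t)$ is stable along $c_{-v}$. The initial data of these fields form the two \textit{Green bundles}. They are continuous if and only if $B$ is continuous. Put
$$Q(v)=B(v)+B(-v)\geqslant0 .$$
The \textit{rank} of $v$ is $\dim\ker Q(v)$. It exceeds by one the dimension of the space of fields that are both stable and unstable, so it is invariant under the flow. Let $\lambda(v)$ be the least eigenvalue of $Q(v)$ on $v^\perp$. Then $v$ has rank one if and only if $\lambda(v)>0$.

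\begin{lemma}\label{cont}
If $M$ satisfies (BA), then its Green bundles are continuous.
\end{lemma}

\begin{proof}
Let $S(t)\xi$ be the stable field along $c_v$ with initial value $\xi$. Reduction of order gives $Y_v(r)=S(r)\int_0^r(S^*S)^{-1}dt$. The field $S(t)\xi-Y_v(t)Y_v(r)^{-1}S(r)\xi$ vanishes at $r$. Therefore, on $v^\perp$,
$$0\leqslant B_r(v)-B(v)=Y_v(r)^{-1}S(r)=\Big(\int_0^r(S^*S)^{-1}dt\Big)^{-1}\leqslant C^2/r .$$
So $B$ is a uniform limit of continuous functions.
\end{proof}

\textit{In the rest of the paper, the Green bundles are assumed to be continuous.} Then rank one vectors form an open set, and $B_r\to B$ uniformly by Dini's theorem.

\begin{lemma}\label{div}
The function $\alpha(r)=\sup\{\|Y_v(t)^{-1}\|\mid v\in SX,\ t\geqslant r\}$ tends to $0$ as $r\to\infty$. Consequently, for all $D,\epsilon>0$ there is $R>D$ such that
$$d(x,z)\geqslant R,\quad d(z,z')\leqslant D\quad\Longrightarrow\quad\angle(V(x,z),V(x,z'))<\epsilon .$$
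\end{lemma}

\begin{proof}
Let $\xi\in v^\perp$ be a unit vector and put $\zeta(t)=(Y_v(t)^*)^{-1}\xi$. By \eqref{eq.jacobi}, we have $\zeta'=-B_t(-f^tv)\zeta$, so $|\zeta'|\leqslant\kappa|\zeta|$ for $t\geqslant1$. For $r\geqslant1$, the second identity in \eqref{eq.jacobi} gives
$$|\zeta(r)|^2\leqslant e^{2\kappa}\int_r^{r+1}|\zeta(t)|^2dt\leqslant e^{2\kappa}\|B_r(v)-B(v)\| .$$
This proves the first statement. The differential of $z\mapsto V(x,z)$ has norm at most $\alpha(d(x,z))$. Integrating along $[z,z']$, we bound the angle by $D\alpha(R-D)$.
\end{proof}

\begin{lemma}\label{decay}
Let $J$ be a stable field along $c_w$ and let $t>0$. Then
$$\lambda(f^tw)\,|J(t)|\leqslant\alpha(t)\,|J(0)| .$$
\end{lemma}

\begin{proof}
Put $u=f^tw$ and $\xi=J(t)$. The field $s\mapsto J(t-s)$ along $c_{-u}$ has initial data $(\xi,B(u)\xi)$. Subtract the field with initial data $(\xi,-B_t(-u)\xi)$, which vanishes at time $t$. We get
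$$J(0)=Y_{-u}(t)\big(B(u)+B_t(-u)\big)\xi .$$
It remains to note that $B(u)+B_t(-u)\geqslant Q(u)\geqslant\lambda(u)$ on $u^\perp$.
\end{proof}

\subsection{Horofunctions}

Let $z_i\in X$ leave every compact set. On each compact set, the functions $d_{z_i}$ eventually have unit gradient and Hessian bounded by $\kappa$. After subtracting constants and passing to a subsequence, they converge locally in $C^1$. Such a limit $h$ is called a \textit{horofunction}. The Hessians $B_{d(x,z_i)}(V(x,z_i))$ converge locally uniformly as well. Hence $h$ is $C^2$ and
\begin{equation}\label{eq.hess}
\Hess h=B(-\nabla h).
\end{equation}
An example is the \textit{Busemann function} $b_v=\lim_{t\to\infty}(d_{c_v(t)}-t)$, which satisfies $b_v(c_v(t))=-t$.

Let $\varphi^h_t$ be the flow of $-\nabla h$. It is $C^1$, and its orbits are unit speed geodesics. Its differential preserves $\nabla h$. If $\xi\perp\nabla h$, then $t\mapsto d\varphi^h_t(\xi)$ is a stable Jacobi field, by \eqref{eq.hess}.

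\begin{lemma}\label{rays}
If $M$ satisfies (BA), then $\varphi_t^h$ is $C$-Lipschitz for every horofunction $h$ and every $t\geqslant0$. If $M$ satisfies (BA) or (QC), then
$$d(\varphi^h_tx,\varphi^h_ty)\leqslant3C(d(x,y)+1)\qquad\text{for all }x,y\in X,\ t\geqslant0 .$$
\end{lemma}

\begin{proof}
The first statement follows from the description of $d\varphi_t^h$. Assume (QC), let $h$ come from the sequence $z_i$, and put $E=C(d(x,y)+1)$. The point of $[x,z_i]$ at distance $t$ from $x$ is within $E$ of a point of $[y,z_i]$. The distance from the latter to $y$ differs from $t$ by at most $E+d(x,y)$. So the points with parameter $t$ on the two segments are at most $3E$ apart. Let $i\to\infty$.
\end{proof}

\section{Contracting and Morse geodesics}\label{sec.c}

A group is \textit{acylindrically hyperbolic} if it has an acylindrical isometric action on a Gromov hyperbolic space with at least three limit points \cite{Osin}. We only need one criterion for this property. A closed set $O\subset X$ is \textit{contracting} if there is $D>0$ such that the nearest point projection to $O$ of every ball disjoint from $O$ has diameter at most $D$. Such sets are also called strongly contracting.

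\begin{theorem}\label{bbf}
\upshape (Bestvina-Bromberg-Fujiwara \cite[Theorems H and I]{BBF}; see also Sisto \cite{Sisto1}) \itshape Let a group $\Gamma$ act properly discontinuously by isometries on a proper geodesic space. Suppose that some orbit of an element of $\Gamma$ is a contracting bi-infinite quasi-geodesic. Then $\Gamma$ is virtually cyclic or acylindrically hyperbolic.
\end{theorem}

A quasi-geodesic $\gamma$ is \textit{Morse} if for each $a\geqslant1$ there is $D$ such that every $(a,a)$-quasi-geodesic with endpoints on $\gamma$ lies in the $D$-neighborhood of $\gamma$. Morse quasi-geodesics are preserved by quasi-isometries. In a proper geodesic space, a bi-infinite Morse quasi-geodesic is at finite Hausdorff distance from a bi-infinite Morse geodesic.

\begin{theorem}\label{sisto}
\upshape (Sisto \cite[Theorem 1]{Sisto2}) \itshape A finitely generated acylindrically hyperbolic group has an element of infinite order whose powers form a Morse quasi-geodesic in its Cayley graph.
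\end{theorem}

\section{The annulus of a rank one vector}\label{sec.a}

For $v\in SX$ and $0<\epsilon<1/2$, put $o=p(v)$ and
$$A^\pm=\{z\in X\mid d(o,z)\geqslant1/\epsilon,\ \angle(V(o,z),\pm v)\leqslant\epsilon\}.$$
These are disjoint closed sets. Borrowing a term from Bowditch \cite{Bowditch}, we call $(A^-,A^+)$ an \textit{annulus} at $v$. The two lemmas of this section are counterparts of the connecting and closing lemmas of Ballmann \cite{Ballmann}; compare also Knieper \cite{Knieper}.

\begin{lemma}\label{gate}
Let $v$ have rank one. One can choose $\epsilon$ and $0<r\leqslant1$ so that the disc $\Sigma=\exp_o\{\xi\in v^\perp\mid|\xi|\leqslant r\}$ has the following properties for all $x\in A^-$ and $y\in A^+$.
\begin{enumerate}[label=(\arabic*)]
\item $d_x(q)+d_y(q)>d_x(o)+d_y(o)$ for every $q\in\partial\Sigma$.
\item For $q\in\Sigma$, the vector $V(q,y)$ has rank one. If $V(q,x)+V(q,y)$ is normal to $\Sigma$, then it is zero.
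\item $[x,y]$ meets $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the unit ball around $o$, the fields $V(\cdot,x)$ and $V(\cdot,y)$ have covariant derivative bounded by $\kappa$. So, as $r,\epsilon\to0$, we have $V(q,x)\to-v$ and $V(q,y)\to v$ uniformly in $q\in\Sigma$, $x\in A^-$ and $y\in A^+$. Likewise, the Hessian of $F=d_x+d_y$ at $q$ tends uniformly to $Q(v)$. Fix $r$ so small that the following hold for all sufficiently small $\epsilon$:
\begin{itemize}
\item $V(q,y)$ has rank one;
\item $V(q,x)$ and $V(q,y)$ point to opposite sides of $\Sigma$;
\item $F$ has second derivative at least $\lambda(v)/2$ along each unit speed radius of $\Sigma$.
\end{itemize}
The first derivative of $F$ at $o$ along a radius is at least $-2\epsilon$. So $F(q)-F(o)\geqslant\lambda(v)r^2/4-2\epsilon r$ on $\partial\Sigma$, and (1) holds once $\epsilon<\lambda(v)r/8$.

If the sum in (2) is normal to $\Sigma$, then the two unit vectors have opposite tangential components. Their normal components then have equal length, and they have opposite signs. This proves (2).

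By (1), $F|_\Sigma$ attains its minimum at an interior point $q$. By (2), $V(q,x)=-V(q,y)$, so $q\in[x,y]$.
\end{proof}

A unit speed geodesic $\gamma$ is an \textit{axis} of $g\in G$ if $g\gamma(t)=\gamma(t+L)$ for some $L>0$ and all $t$. The axes are the lifts of the closed geodesics of $M$.

\begin{lemma}\label{closing}
If $M$ has rank one, then some element of $G$ has a rank one axis.
\end{lemma}

\begin{proof}
Call $v\in SX$ \textit{recurrent} if $g_i^{-1}f^{t_i}v\to v$ for some $g_i\in G$ and $t_i\to\infty$. Such vectors are dense by Poincar\'e recurrence. Choose one of rank one, and take $A^\pm$ and $\Sigma$ from Lemma \ref{gate}.

The disc $g_i\Sigma$ is at bounded distance from $c_v(t_i)$, so $g_i\Sigma\subset A^+$ for large $i$, by Lemma \ref{div}. The geodesic with initial vector $-g_i^{-1}f^{t_i}v$ reaches $g_i^{-1}o$ at time $t_i$. Hence $V(o,g_i^{-1}o)\to-v$, and in the same way $g_i^{-1}\Sigma\subset A^-$ for large $i$. Fix such an element $g=g_i$.

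For $q\in\partial\Sigma$, apply Lemma \ref{gate}(1) with $x=g^{-1}o$ and $y=gq$. Since $d_x(q)=d_y(o)$, it reads $d(q,gq)>d(o,go)$. So the displacement function of $g$, restricted to $\Sigma$, has a minimum at an interior point $q$. Its gradient there is $-V(q,gq)-V(q,g^{-1}q)$, which is zero by Lemma \ref{gate}(2). Thus $q$ is the midpoint of $[g^{-1}q,gq]$, and the geodesic extending this segment is an axis of $g$. It has rank one by Lemma \ref{gate}(2).
\end{proof}

\section{A height function}\label{sec.h}

In this section, $\gamma=c_v$ is a rank one axis of $g\in G$, with translation length $L$. We write $N_D$ for the closed $D$-neighborhood of $\gamma$.

\begin{proposition}\label{height}
There is a $C^1$ function $\tau\colon X\to\mathbb R$ with bounded gradient such that $\tau(\gamma(t))=t$ for all $t$, and
$$\sup_{X\setminus N_D}|\nabla\tau|\to0\qquad\text{as }D\to\infty .$$
\end{proposition}

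The idea is to follow the ray from $z$ asymptotic to $\gamma$, and to let $\tau(z)$ record where this ray comes close to $\gamma$. We must show along the way that it does come close.

\begin{proof}
Put $b=b_v$ and $\varphi_t=\varphi_t^b$. Since $b\circ g=b-L$, the flow commutes with $g$. The function $\lambda(-\nabla b)$ is continuous, $g$-invariant and positive on $\gamma$. So it is at least some $\lambda_0>0$ on some $N_\delta$. Fix $T>0$ with $\alpha(T)\leqslant\lambda_0/2$.

\medskip\noindent\textbf{Step 1:} $\gamma$ attracts a neighborhood of itself.

Let $\ell(z)$ be the infimum of the lengths of $C^1$ paths from $z$ to $\gamma$ inside a level set of $b$. Then $d(z,\gamma)\leqslant\ell(z)$ and $\ell(\varphi_tz)\leqslant e^{\kappa t}\ell(z)$ for $t\geqslant0$. As $\gamma$ is transverse to the level sets and $\ell$ is $g$-invariant, $\ell(z)\to0$ uniformly as $d(z,\gamma)\to0$.

If such a path has length less than $\delta e^{-\kappa T}$, then its image under $\varphi_T$ lies in $N_\delta$. By Lemma \ref{decay}, the image is at most half as long. So $\ell(\varphi_Tz)\leqslant\ell(z)/2$ whenever $\ell(z)<\delta e^{-\kappa T}$. By iteration, there is $0<\eta\leqslant\delta$ such that $d(\varphi_tz,\gamma)\to0$ uniformly on $N_\eta$ as $t\to\infty$. Choose $T_1$ with $\varphi_t(N_\eta)\subset N_{\eta/4}$ for all $t\geqslant T_1$.

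Let $\Omega$ be the set of points whose forward orbit meets $N_\eta$. Every such orbit enters the interior of $N_\eta$, so $\Omega$ is open.

\medskip\noindent\textbf{Step 2:} The function $\tau$ on $\Omega$.

Choose a smooth $g$-invariant function $\chi\colon X\to[0,1]$ which is $0$ on $N_{\eta/2}$ and $1$ outside $N_\eta$. For $z\in\Omega$, define
$$\tau(z)=-b(z)+\int_0^\infty\chi(\varphi_tz)\,dt .$$
Near each point of $\Omega$, the integrand vanishes for all $t$ beyond a fixed bound. So $\tau$ is $C^1$. Clearly $\tau(\gamma(t))=t$. The derivative of $\tau$ along the flow is $1-\chi$, which is bounded and vanishes outside $N_\eta$.

Now let $\xi\perp\nabla b(z)$ be a unit vector and put $J(t)=d\varphi_t(\xi)$. Then
$$d\tau(\xi)=\int_0^\infty d\chi(J(t))\,dt .$$
Let $t_0\geqslant0$ be the first time at which $\varphi_tz\in N_\eta$, so that $t_0\geqslant d(z,\gamma)-\eta$. The integrand vanishes unless $t\in[t_0,t_0+T_1]$ and $\varphi_tz\in N_\eta$. At such a time $t>0$, Lemma \ref{decay} gives $|J(t)|\leqslant\alpha(t)/\lambda_0$. Therefore
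$$|d\tau(\xi)|\leqslant T_1\,\|d\chi\|_\infty\,\sup_{t>t_0}\min\{e^{\kappa t},\alpha(t)/\lambda_0\}.$$
The right-hand side is bounded independently of $z$, and it tends to $0$ as $t_0\to\infty$. This proves the required estimates on $\Omega$.

\medskip\noindent\textbf{Step 3:} $\Omega=X$.

Otherwise there is a geodesic segment $\sigma\colon[0,1]\to X$ with $\sigma([0,1))\subset\Omega$ and $\sigma(1)\notin\Omega$. By Step 2, $\tau+b$ is bounded on $\sigma([0,1))$. Fatou's lemma then gives $\int_0^\infty\chi(\varphi_t\sigma(1))\,dt<\infty$. But this integrand is identically $1$, a contradiction.
\end{proof}

The passage from Proposition \ref{height} to the Morse property is the usual argument for sublinearly contracting projections (see \cite{ACGH}).

\begin{proof}[Proof of Theorem \ref{morse}]
By Lemma \ref{closing}, it is enough to show that $\gamma$ is Morse. By \cite[Lemma III.H.1.11]{BH}, we need only consider paths $\sigma$ with endpoints on $\gamma$ such that every subpath, with endpoints $x,y$, has length at most $a\,d(x,y)+a$.

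Put $\Lambda=\sup|\nabla\tau|$, and choose $D$ with $|\nabla\tau|\leqslant1/(2a)$ outside $N_D$. Consider a maximal excursion of $\sigma$ outside $N_D$, with endpoints $x,y$ and length $s$. Since $x$ and $y$ are at distance $D$ from $\gamma$,
$$d(x,y)\leqslant2D(1+\Lambda)+|\tau(x)-\tau(y)|\leqslant2D(1+\Lambda)+s/(2a).$$
Thus $s\leqslant4aD(1+\Lambda)+2a$. So $\sigma$ lies in a neighborhood of $\gamma$ depending only on $a$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec.p}

Suppose that $M$ satisfies (BA) or (QC), and keep the notation $\gamma,v,g,L,\tau,\Lambda$ of Section \ref{sec.h}. Let $(A^-,A^+)$ be the annulus at $v$ given by Lemma \ref{gate}, with parameter $\epsilon$. For $j\in\mathbb Z$, put $A_j^\pm=g^jA^\pm$ and $o_j=\gamma(jL)$. By Lemma \ref{gate}(3),
\begin{equation}\label{eq.gate}
x\in A_j^-,\ y\in A_j^+\quad\Longrightarrow\quad d(o_j,[x,y])\leqslant1 .
\end{equation}
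By Lemma \ref{div}, each bounded set lies in $A_j^-\cap A_{-j}^+$ for all sufficiently large $j$.

\begin{lemma}\label{mono}
There is $K_1\in\mathbb N$ such that $A_j^-\subset A_l^-$ and $A_l^+\subset A_j^+$ whenever $l\geqslant j+K_1$.
\end{lemma}

\begin{proof}
Let $z\in A_j^-$ and assume $(l-j)L\geqslant1+1/\epsilon$. Then $o_l\in A_j^+$, so $[z,o_l]$ contains a point $q$ with $d(q,o_j)\leqslant1$. In particular $d(o_l,z)\geqslant1/\epsilon$ and $V(o_l,z)=V(o_l,q)$. By Lemma \ref{div}, this vector makes an angle less than $\epsilon$ with $V(o_l,o_j)=-\gamma'(lL)$ once $l-j$ exceeds a constant. So $z\in A_l^-$. The other inclusion is symmetric.
\end{proof}

The next lemma takes the place of the flat half-plane argument.

\begin{lemma}\label{cover}
There is $K_2\in\mathbb N$ such that $X=\bigcup_{|l-j|\leqslant K_2}(A_l^-\cup A_l^+)$ for every $j$.
\end{lemma}

\begin{proof}
We may take $j=0$. If the lemma fails, there are points $z_i$ lying in none of the sets $A_l^\pm$ with $|l|\leqslant i$. They leave every bounded set. So a subsequence defines a horofunction $h$, and for every $l\in\mathbb Z$,
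\begin{equation}\label{eq.angle}
\angle(-\nabla h(o_l),\gamma'(lL))\in[\epsilon,\pi-\epsilon].
\end{equation}
Put $E=3C(L+1)$. By Proposition \ref{height}, choose $D$ with $|\nabla\tau|\leqslant L/(2E)$ outside $N_D$. Let $R$ be given by Lemma \ref{div} for the constants $D+E$ and $\epsilon$, and put $x_l=\varphi_R^h(o_l)$. Then $d(o_l,x_l)=R$ and $V(o_l,x_l)=-\nabla h(o_l)$.

If $x_l$ were within $D+E$ of a point $\gamma(t)$, then $V(o_l,x_l)$ would make an angle less than $\epsilon$ with $V(o_l,\gamma(t))=\pm\gamma'(lL)$, contrary to \eqref{eq.angle}. Hence $x_l\notin N_{D+E}$. By Lemma \ref{rays}, $d(x_l,x_{l+1})\leqslant E$. So $[x_l,x_{l+1}]$ avoids $N_D$, and
$$|\tau(x_{l+1})-\tau(x_l)|\leqslant L/2 .$$
On the other hand, $|\tau(x_l)-lL|\leqslant\Lambda R$ for all $l$. It follows that $lL-2\Lambda R\leqslant lL/2$ for every $l>0$, which is impossible.
\end{proof}

\begin{proposition}\label{contract}
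Both $\gamma$ and the orbit $\{o_j\mid j\in\mathbb Z\}$ are contracting.
\end{proposition}

\begin{proof}
For $z\in X$, let $m(z)$ be the least $j$ with $z\in A_j^-$. It exists because $z\in A_j^-$ for large $j$, while $z\in A_j^+$ for very negative $j$. By Lemma \ref{cover}, $z\in A_l^+$ for some $l$ with $m(z)-2K_2-1\leqslant l\leqslant m(z)-1$. Put $K=K_1+2K_2+1$. By Lemma \ref{mono}, we have $z\in A_j^-$ for all $j\geqslant m(z)+K$, and $z\in A_j^+$ for all $j\leqslant m(z)-K$. Thus \eqref{eq.gate} gives
\begin{equation}\label{eq.constrict}
m(x)+K\leqslant j\leqslant m(y)-K\quad\Longrightarrow\quad d(o_j,[x,y])\leqslant1 .
\end{equation}
This is a constriction property of the kind used by Sisto \cite{Sisto1}. We check that it implies contraction for $O$, where $O$ is either $\gamma$ or the orbit.

Let $\gamma(s)$ be a point of $O$ nearest to $z$. We claim that $|s-m(z)L|$ is bounded independently of $z$. By the definition of $A^-$, we have $|s-m(\gamma(s))L|\leqslant L+1/\epsilon$. This proves the claim if $|m(z)-m(\gamma(s))|<2K$. Otherwise, by \eqref{eq.constrict}, some $q\in[z,\gamma(s)]$ is within $1$ of a point $o_j$ with $|j-m(z)|=K$. As $\gamma(s)$ is also a point of $O$ nearest to $q$, we get $|s-jL|\leqslant2$. The claim follows.

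Now suppose $d(x,y)\leqslant d(x,O)$ and $|m(x)-m(y)|=2K+l$ with $l\geqslant0$. By \eqref{eq.constrict}, there are $q,q'\in[x,y]$ within $1$ of $o_j,o_{j+l}$ respectively, for some $j$. Their distances from $x$ lie between $d(x,O)-1$ and $d(x,O)$. So $d(q,q')\leqslant1$ and $lL\leqslant3$. Hence $m$ has uniformly bounded oscillation on balls disjoint from $O$. By the claim, the projections of these balls have uniformly bounded diameter.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A rank one axis exists by Lemmas \ref{cont} and \ref{closing}, and Proposition \ref{contract} applies to each such axis. Since $X$ is diffeomorphic to $\mathbb R^n$ with $n\geqslant2$, the group $G$ has one end and is not virtually cyclic. Apply Theorem \ref{bbf}.
\end{proof}

It remains to prove Theorem \ref{char}. From here on we assume (BA), but not that $M$ has rank one. We begin with some remarks on parallel geodesics.

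Suppose two horofunctions have the same gradient at one point. By Lemma \ref{rays}, their forward flow lines from any common point stay a bounded distance apart, so they coincide by Lemma \ref{div}. Hence the two horofunctions differ by a constant. Since limits of horofunctions are horofunctions, it follows from compactness and \eqref{eq.hess} that $b_v$ depends continuously on $v$, locally in $C^2$.

The function $u_v=b_v+b_{-v}$ is non-negative and vanishes on $c_v$. Put
\begin{gather*}
Z_v=u_v^{-1}(0),\qquad d_\infty(v,w)=\sup_{t\in\mathbb R}d(c_v(t),c_w(t)),\\
P(v)=\{w\in SX\mid d_\infty(v,w)<\infty\}.
\end{gather*}
If $x\in Z_v$, then $\nabla b_v(x)=-\nabla b_{-v}(x)$, so $-\nabla b_v(x)\in P(v)$ by Lemma \ref{rays}. Conversely, if $w\in P(v)$, then $\pm w=-\nabla b_{\pm v}(p(w))$ by Lemma \ref{div}. So $u_w-u_v$ is constant, and it is zero because both functions have minimum $0$. Thus $P(v)=\{-\nabla b_v(x)\mid x\in Z_v\}$. Lemma \ref{rays}, applied in both directions, gives
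\begin{equation}\label{eq.bilip}
d(p(w),p(w'))\leqslant d_\infty(w,w')\leqslant C\,d(p(w),p(w'))\qquad(w,w'\in P(v)).
\end{equation}

Let $U\subset SX$ be the set of vectors near which the rank is constant. It is open and invariant under $G$ and the flow. It is dense because the rank is upper semicontinuous and takes finitely many values.

\begin{lemma}\label{local}
Let $v_0\in U$ have rank $k$. There are an open neighborhood $W$ of $v_0$ and a continuous map $(a,v)\mapsto T_av\in P(v)$, defined for $v\in W$ and small $a\in\mathbb R^k$, with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item $T_0v=v$, and $T_{a'}T_av=T_{a+a'}v$ whenever both sides are defined.
\item $a\mapsto p(T_av)$ is a homeomorphism onto a neighborhood of $p(v)$ in $Z_v$.
\item $v$ and $T_av$ are joined in $P(v)$ by a path whose $d_\infty$-length is at most a constant times $|a|$.
\end{enumerate}
\end{lemma}

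\begin{proof}
Choose coordinates $(y,y')\in\mathbb R^k\times\mathbb R^{n-k}$ centered at $p(v_0)$, with $\ker Q(v_0)=\mathbb R^k\times0$. Take a small closed coordinate box around $p(v_0)$, and then a much smaller $W$. By continuity, we can arrange the following on the box for all $v\in W$. First, $u_v$ is strictly convex in $y'$, so $Z_v$ has at most one point over each $y$. Second, $\ker Q(-\nabla b_v(x))$ is a continuous field of $k$-planes, which are graphs of slope at most $1$ over $\mathbb R^k$.

For small $a$, Peano's theorem gives a $C^1$ curve $\sigma\colon[0,1]\to X$ in the box, tangent to these planes, with $\sigma(0)=p(v)$ and $y(\sigma(s))=y(p(v))+sa$. Consider the geodesics with initial vectors $w(s)=-\nabla b_v(\sigma(s))$. The tangential part of their variation field has constant length. Its normal part is both stable and unstable. By (BA), the field is bounded by $C|\sigma'(s)|$ on all of $\mathbb R$. So $w(s)\in P(v)$.

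Put $T_av=w(1)$. This is the unique vector of $P(v)$ whose foot point lies in the box over $y(p(v))+a$. Uniqueness and the continuity of $b_{\pm v}$ in $v$ give continuity of $T$, together with (1) and (2). The path $w(s)$ gives (3).
\end{proof}

\begin{lemma}\label{retract}
If $v$ is recurrent, then there is a Lipschitz retraction of $X$ onto $Z_v$.
\end{lemma}

\begin{proof}
Write $\varphi_t=\varphi_t^{b_v}$. Let $\mathcal R$ be the set of locally uniform limits of sequences $g_i^{-1}\varphi_{t_i}$, where $t_i\to\infty$ and $g_i^{-1}f^{t_i}v\to v$. Its elements are $C$-Lipschitz and fix $p(v)$. By the Arzel\`a-Ascoli theorem and a diagonal argument, $\mathcal R$ is non-empty and compact.

Let $\rho=\lim g_i^{-1}\varphi_{t_i}\in\mathcal R$. For $x\in X$, a subsequence of the geodesics $t\mapsto g_i^{-1}\varphi_{t_i+t}(x)$ converges to a geodesic through $\rho(x)$. The limit stays within $C\,d(x,p(v))$ of $c_v(t)$ for all $t\in\mathbb R$. So $\rho(X)\subset Z_v$. Moreover, $\rho$ is injective on $Z_v$, by \eqref{eq.bilip} and the flow invariance of $d_\infty$.

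Let also $\rho'=\lim h_j^{-1}\varphi_{s_j}\in\mathcal R$. The flow $h_j^{-1}\varphi_th_j$ belongs to the Busemann function of $h_j^{-1}f^{s_j}v$, so it converges to $\varphi_t$. Therefore, for fixed $i$ and $j\to\infty$,
$$(h_jg_i)^{-1}\varphi_{t_i+s_j}\to g_i^{-1}\varphi_{t_i}\rho',\qquad(h_jg_i)^{-1}f^{t_i+s_j}v\to g_i^{-1}f^{t_i}v .$$
A diagonal argument shows that $\rho\rho'\in\mathcal R$. Being a compact topological semigroup, $\mathcal R$ contains an idempotent $\rho$. For $x\in Z_v$, the equation $\rho(\rho(x))=\rho(x)$ and injectivity give $\rho(x)=x$.
\end{proof}

\begin{proposition}\label{generic}
For a dense set of $v\in SX$, the set $Z_v$ is a contractible manifold without boundary whose dimension is the rank of $v$.
\end{proposition}

\begin{proof}
Let $\Delta(v)\in[0,\infty]$ be the infimum of the $d_\infty$-lengths of paths in $P(v)$ from $v$ to $SX\setminus U$. This function is invariant under $G$ and the flow, and it is positive on $U$.

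Suppose $v_i\to v$, and take such paths from $v_i$, parametrized on $[0,1]$ with a common $d_\infty$-Lipschitz constant. A subsequence of their projections to $X$ converges. The paths themselves then converge, since $\nabla b_{v_i}\to\nabla b_v$. As $d_\infty$ is lower semicontinuous, the limit has the same Lipschitz constant, and it ends outside $U$. So $\Delta$ is lower semicontinuous, and the infimum is attained when it is finite.

The continuity points of a semicontinuous function form a residual set, and so do the recurrent vectors. Hence the set $\mathcal G$ of recurrent vectors in $U$ at which $\Delta$ is continuous is residual. We claim that
\begin{equation}\label{eq.const}
v,w\in\mathcal G,\quad w\in P(v)\quad\Longrightarrow\quad\Delta(v)=\Delta(w).
\end{equation}
Indeed, let $g_i^{-1}f^{t_i}v\to v$ with $t_i\to\infty$. Let $w_i$ and $w_i'$ be the initial and terminal vectors of $[p(w),c_v(t_i)]$. Lemma \ref{div}, applied at the two endpoints, gives $w_i\to w$ and $g_i^{-1}w_i'\to v$. Thus
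$$\Delta(v)\leqslant\liminf\Delta(w_i')=\lim\Delta(w_i)=\Delta(w),$$
and \eqref{eq.const} follows by symmetry.

Fix $v_0\in U$. By Lemma \ref{local}(1), there are an open neighborhood $W_0$ of $v_0$ and $\eta>0$ such that each $T_a$ with $|a|<\eta$ maps $W_0$ homeomorphically onto an open subset of $W$. So, for a residual set of $v\in W_0$, we have $T_av\in\mathcal G$ for all rational $a$ with $|a|<\eta$. Fix such a $v$.

Suppose $\Delta(v)<\infty$. Moving a short way along a minimizing path, we reach a vector $T_av$ with $|a|<\eta$ and $\Delta(T_av)<\Delta(v)$. By Lemma \ref{local}(1) and (3), the same inequality holds for nearby rational $a$. This contradicts \eqref{eq.const}.

So $\Delta(v)=\infty$. By Lemma \ref{retract} and \eqref{eq.bilip}, $Z_v$ is contractible and every vector of $P(v)$ is joined to $v$ by a path of finite length. Hence $P(v)\subset U$. Lemma \ref{local}(2) now shows that $Z_v$ is a manifold, and its dimension is the rank of $v$ by connectedness.
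\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
Theorem \ref{main} gives (a)$\Rightarrow$(b). Since $G$ is quasi-isometric to $X$, Theorem \ref{sisto} gives (b)$\Rightarrow$(c).

Suppose that (a) fails, and put $Z_v^0=Z_v\cap b_v^{-1}(0)$. The flow of $-\nabla b_v$ identifies $Z_v$ with $Z_v^0\times\mathbb R$. For $v$ as in Proposition \ref{generic}, $Z_v$ is a contractible manifold of dimension at least $2$, so it has one end. Therefore the closed connected set $Z_v^0$ is not compact, and it contains a point at each distance $r>0$ from $p(v)$. By density and the continuity of Busemann functions, the last statement holds for every $v\in SX$.

Now let $v$ be arbitrary and let $x\in Z_v^0$. As $u_v(x)=0$, the path $[c_v(-t),x]\cup[x,c_v(t)]$ has length at most $2t+1$ for large $t$, so it is a $(1,1)$-quasi-geodesic. If $c_v$ were Morse, we would have $d(x,c_v(s))\leqslant D$ for some $s$, with $D$ independent of $x$. Then $|s|=|b_v(c_v(s))-b_v(x)|\leqslant D$, and $d(x,p(v))\leqslant2D$. This is impossible, since $Z_v^0$ is unbounded. So (c) fails.

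Finally, (c) depends only on the quasi-isometry type of $X$, and hence only on that of $G$.
\end{proof}

\end{document}
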